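\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\Abel}{\mathbf{Abel}}

\begin{document}

\title[Abel's theorem for supercurves]{The Mittag-Leffler problem and Abel's theorem for supercurves over a thick superpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Abel theorem of Rothstein and Rabin for supercurves of dimension $1|q$ over a finite-dimensional local supercommutative $\C$-algebra $B$. The holomorphic differentials of the reduced curve embed among the sections of the Berezinian sheaf. Testing the Abel condition on them removes both the reduced divisor and the period, and leaves a Mittag-Leffler problem. No compatibility of Serre duality with Poincar\'e duality is needed. The original statement requires a correction: it holds for all supercurves over $B$ if and only if $B$ is Gorenstein, as Grassmann algebras are. We give a counterexample over every other $B$, and prove that the theorem holds for every $B$ when the Berezinian sheaf is given coefficients in the dual module $\Hom_\C(B,\C)$.
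\end{abstract}

\maketitle

\section{Introduction}

A divisor of degree zero on a compact Riemann surface is principal exactly when its abelian sums are periods \cite{GH}. Rothstein and Rabin \cite{RR} extended this theorem of Abel to supercurves $X$ of dimension $1|q$ over a finite-dimensional local supercommutative $\C$-algebra $B$. Their Abel map sends a Cartier divisor of degree zero to a $B$-valued functional on $H^0(X,\Ber)$, taken modulo periods. Their main result, Corollary 15, asserts that its kernel consists of the principal divisors.\footnote{Numbers in \cite{RR} refer to the arXiv version.} Earlier, Rabin \cite{Ra} had treated super elliptic curves, and Bergvelt and Rabin \cite{BR} had defined the Abel map for Weil divisors when $q=1$ and $B$ is a Grassmann algebra.

The proof in \cite{RR}, the only one we know for general $q$, has three stages. Serre duality is proved by means of a topology on r\'epartitions. A \v Cech computation shows it to be compatible with Poincar\'e duality. A second \v Cech computation compares the Abel map with the exponential map on $H^1(X,\O)$. Here the last two stages are replaced by one observation. If $s$ is a nonzero element of the socle of $B$, then each holomorphic differential $\alpha$ on the reduced curve defines a section $h\mapsto s\,h_0\,\alpha$ of $\Ber$, where $h_0$ is the reduction of $h$. Applied to these sections, the Abel condition says that the reduced divisor is principal, so we may assume it is zero. Applied to them again, it says that the period is zero. What remains is the residue condition for a Mittag-Leffler problem, and we exponentiate the solution. From the reduced curve we use the classical theorems of Abel and Serre and the reciprocity law. From supergeometry we use only Penkov's description of $\Ber$, which already enters the definition of the Abel map. No result of \cite{RR} is used in the proof.

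The theorem cannot be proved exactly as printed, because it is false for some $B$. A counterexample of dimension $1|1$ exists over the three-dimensional algebra $\C[t,\beta]/(t^2,t\beta)$, with $t$ even and $\beta$ odd. We prove the following instead. Principal divisors have Abel image zero for every $B$ (Proposition \ref{prop:nec}). The converse holds as stated in \cite{RR} when $B$ is Gorenstein, and it holds for every $B$ if $\Ber$ is given coefficients in $B^\vee=\Hom_\C(B,\C)$ (Theorem \ref{thm:abel}). For Gorenstein $B$ these two assertions coincide. Over each non-Gorenstein $B$ the printed statement fails for some supercurve (Theorem \ref{thm:counter}), and Proposition \ref{prop:exact} identifies the supercurves for which it remains true.

\section{Serre duality}

Versions of Serre duality for supermanifolds appear in \cite{HW,OP,P,BR,RR}. We need only the residue criterion for the Mittag-Leffler problem, which we deduce from the classical one. The use of a single generic chart, with a bound on the poles of the changes of chart, comes from \cite[\S2]{RR}. Recognizing regular sections by their residues follows Rosenlicht's treatment of singular curves \cite[Ch.~IV]{S}. The module $B^\vee$ is the usual dualizing module of an Artin ring \cite[Ch.~21]{E}; the role of self-injectivity for supercurves was pointed out in \cite{Ra}.

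Let $\m$ be the maximal ideal of $B$. Throughout, $N$ is a nonzero finitely generated $\Z_2$-graded right $B$-module. Its \emph{socle} $\{s\in N:s\m=0\}$ is nonzero, since $\m$ is nilpotent. The space $B^\vee$ of all linear functionals on $B$ is such a module, with $(\lambda b)(a)=\lambda(ba)$. One calls $B$ \emph{Gorenstein} if its socle is one-dimensional. In that case $B\simeq B^\vee$, up to parity. Indeed, let $\varepsilon$ be a homogeneous functional that is nonzero on the socle. The kernel of $b\mapsto\varepsilon b$ is a right ideal on which $\varepsilon$ vanishes, and it is zero because every nonzero right ideal contains the socle.

Put $\Lambda=B[\theta_1,\dots,\theta_q]$, with the $\theta_i$ odd. A \emph{supercurve} $X=(X_0,\O)$ is a connected smooth projective curve $(X_0,\O_0)$ over $\C$, with a sheaf of supercommutative $B$-algebras that is Zariski locally isomorphic to $\Lambda\otimes_\C\O_0$. Such a local isomorphism is a \emph{chart}. We pass to the complex topology, and write $\O,\K$ for the sheaves of holomorphic and meromorphic functions on $X$, and $\O_0,\K_0$ for those on $X_0$. Reduction modulo nilpotents, $h\mapsto h_0$, maps $\O$ onto $\O_0$.

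Fix once and for all a chart over $X_0-S$, where $S$ is finite. Let $z$ be a rational local parameter at $P\in S$, and let $z',\theta_i'$ be the corresponding coordinates of a chart around $P$. Then $\nu=z'-z$ and the $\theta'_i$ lie in $\Lambda\otimes\C(X_0)$, and $\nu$ is nilpotent. The change of chart is therefore given by finite Taylor sums $a(z')=\sum_k a^{(k)}(z)\nu^k/k!$, and likewise for its inverse. Both preserve meromorphy and lower orders of vanishing by a bounded amount. Hence the fixed chart gives, on all of $X_0$,
\begin{equation}\label{eq:chart}
\Lambda\otimes\O_0(-D)\ \subset\ \O\ \subset\ \K=\Lambda\otimes\K_0
\end{equation}
for some effective divisor $D$ supported on $S$. In particular the ring of global meromorphic functions is $B(X)=\Lambda\otimes\C(X_0)$.

Let $\D$ be the sheaf of $B$-linear differential operators on $\O$, and $\D_{1,cl}$ the sheaf of those from $\O$ to closed one-forms. Penkov's description of the Berezinian \cite{P} is the exact sequence of right $\O$-modules
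\begin{equation}\label{eq:penkov}
0\to\D\xrightarrow{\ d\circ\ }\D_{1,cl}\to\Ber\to0 .
\end{equation}
In a chart, the class of $dz\,\partial_\theta=dz\,\partial_{\theta_1}\cdots\partial_{\theta_q}$ is a basis of $\Ber$, and it transforms by the Berezinian of the Jacobian matrix.

We identify a meromorphic section $\omega=\sum n_i\otimes dz\,\partial_\theta\,\varphi_i$ of $N\otimes_B\Ber$ with the operator that it defines \emph{in the fixed chart},
\[
\omega(h)=\sum n_i\,\partial_\theta(\varphi_ih)\,dz\qquad(h\in\K).
\]
Its values are $N$-valued meromorphic one-forms on $X_0$. The $B$-valued pairing $\partial_\theta(\varphi h)$ on $\Lambda$ is perfect. So the meromorphic sections are precisely the $\K_0$-linear, right $B$-linear maps from $\K$ to such forms. Put
\[
W_N=H^0(X,N\otimes_B\Ber),\qquad\text{so that}\quad W_B=H^0(X,\Ber).
\]

\begin{Lem}\label{lem:regular}
A meromorphic section $\omega$ is holomorphic at $P$ if and only if $\res_P\omega(h)=0$ for all $h\in\O_P$.
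\end{Lem}

\begin{proof}
Let $\omega'$ be the operator defined by the same section in a chart around $P$. By \eqref{eq:penkov}, $\omega-\omega'=d\circ M$ on a punctured disk about $P$. Primitives of $\omega(h)$ and $\omega'(h)$ thus differ by the single-valued function $Mh$, up to a constant. They have the same monodromy about $P$, so the two residues agree. In the chart around $P$ the claim follows by taking for $h$ the monomials in $z',\theta'_1,\dots,\theta'_q$.
\end{proof}

A \emph{principal part} is a family $p=(p_P)\in\bigoplus_P\K_P$. It is \emph{solvable} if there is $h\in B(X)$ with $h-p_P\in\O_P$ for every $P$. Write
\[
\langle\omega,p\rangle=\sum_P\res_P\omega(p_P)\in N .
\]
By Lemma \ref{lem:regular} and the residue theorem on $X_0$, a solvable $p$ satisfies $\langle\omega,p\rangle=0$ for all $\omega\in W_N$.

Recall the classical duality theorem \cite[Ch.~II]{S}: a linear functional on $\bigoplus_P\K_{0,P}/\O_0(-D)_P$ that vanishes on the image of $\C(X_0)$ has the form $r\mapsto\sum_P\res_P(r_P\alpha)$, for a rational one-form $\alpha$ with $\dv\alpha\ge-D$.

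\begin{Thm}\label{thm:ML}
A principal part $p$ is solvable if and only if $\langle\omega,p\rangle=0$ for all $\omega\in W_{B^\vee}$.
\end{Thm}

\begin{proof}
Suppose $p$ is not solvable. Choose a $\C$-linear functional $\lambda$ on $\bigoplus_P\K_P/\O_P$ that vanishes on the image of $B(X)$ and has $\lambda(p)\ne0$. By \eqref{eq:chart}, it pulls back to $\Lambda\otimes\bigoplus_P\K_{0,P}/\O_0(-D)_P$. Apply classical duality once for each element of a $\C$-basis of $\Lambda$. This gives a $\K_0$-linear map $w$ from $\K$ to meromorphic one-forms such that $\lambda(r)=\sum_P\res_Pw(r_P)$ for every principal part $r$.

Let $\omega(h)$ be the $B^\vee$-valued form $b\mapsto w(hb)$. Then $\omega$ is $\K_0$-linear and right $B$-linear, and $\langle\omega,r\rangle(b)=\lambda(rb)$. This vanishes when all $r_P\in\O_P$, so $\omega\in W_{B^\vee}$ by Lemma \ref{lem:regular}. But $\langle\omega,p\rangle(1)=\lambda(p)\neq0$.
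\end{proof}

\section{Abel's Theorem}

\subsection{Definition of the Abel map}

Let $\K^\times$ and $\O^\times$ be the sheaves of even units. A Cartier divisor $\xi$ is given by local equations $f_P\in\K_P^\times$, taken modulo $\O_P^\times$ and almost all equal to $1$. It is \emph{principal} if it is the divisor of some $F\in B(X)^\times$; this is equivalent to triviality of $\O(\xi)$. By \eqref{eq:chart} we may write uniquely
\[
f_P=u_P\,e^{p_P},\qquad u_P\in\K_{0,P}^\times,\quad p_P\in\K_P\ \text{even and nilpotent}.
\]
Let $m_P$ be the order of $u_P$ at $P$. The \emph{reduced divisor} is $\xi_0=\sum m_PP$, and $\deg\xi=\sum m_P$.

For $\omega\in W_N$, the form $\omega(1)$ has no residues, by Lemma \ref{lem:regular}. It therefore has periods
\[
\per(c)(\omega)=\int_c\omega(1),\qquad c\in H_1(X_0,\Z),
\]
and a multivalued meromorphic primitive $G$. Let $\deg\xi=0$. Choose paths, independent of $\omega$, from a base point to the points $P$, and let $G_P$ be the germ obtained by continuing $G$ along the path to $P$. Set
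\begin{equation}\label{eq:ab}
\ab(\xi)(\omega)=\sum_P\res_P\Big(\omega(p_P)-G_P\frac{du_P}{u_P}\Big).
\end{equation}

Every element of $\O_P^\times$ is $e^h$ for an even $h\in\O_P$. Multiplying $f_P$ by it changes the term at $P$ by
\[
\res_P\big(\omega(h-h_0)-G_P\,dh_0\big)=\res_P\big(\omega(h-h_0)+h_0\,\omega(1)\big)=\res_P\omega(h)=0 .
\]
Adding a constant to $G$ has no effect, because $\deg\xi=0$. Changing the path to $P$ by a loop $c$ subtracts $m_P\per(c)$. Thus \eqref{eq:ab} defines a homomorphism
\[
\Abel_N:\{\text{divisors of degree zero}\}\to\Hom_B(W_N,N)/\per H_1(X_0,\Z).
\]
Here $\Hom_B$ denotes all $B$-linear maps. Restricting to the even ones, as in \cite{RR}, does not affect the kernel.

In \cite[\S3.1]{RR} the case $N=B$ is defined as follows. Represent $\omega$ locally by sections $L_i$ of $\D_{1,cl}$ with $L_i(1)=0$. Then $L_i-L_j=d\circ M_{ij}$, and the periods are those of the constant cocycle $M_{ij}(1)$. Next take a simply connected domain $U$ containing the support of $\xi$, an equation $f$ for $\xi$ on $U$, and a representative $L$ of $\omega$ on $U$ with $L(1)=0$. The Abel sum is
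\[
\rho=\sum_{P\in U}\frac1{2\pi i}\oint_PL(\log f),
\]
where the integral of a closed one-form around a loop is the monodromy of a primitive. (The factor $1/2\pi i$ is absorbed into $\oint$ in \cite{RR}.)

\begin{Lem}\label{lem:same}
$\Abel_B$ is the Abel map of \cite{RR}.
\end{Lem}

\begin{proof}
Off $S$ we may take $L_i=\omega-d\circ G_i$, with $G_i$ local primitives of $\omega(1)$. Then $M_{ij}(1)=G_j-G_i$. Since cycles can be moved off $S$, the two period maps agree up to sign.

Let $C\subset U-S$ be a simple closed curve enclosing the support of $\xi$ in $U$. Write $f=ue^p$ as above. Since $\deg\xi=0$, the function $\log f=p+\log u$ is single-valued near $C$. By \eqref{eq:penkov} we may therefore replace $L$ by $\omega$ in $\oint_CL(\log f)$. Also $G$ is single-valued on $U$. Integration by parts gives
\[
2\pi i\,\rho=\oint_C\omega(\log f)=\oint_C\big(\omega(p)+\log u\;dG\big)=\oint_C\Big(\omega(p)-G\frac{du}u\Big),
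\]
and the residue theorem turns this into \eqref{eq:ab}.
\end{proof}

\subsection{Abel's Theorem}

\begin{Prop}\label{prop:nec}
For every $B$ and $N$, principal divisors lie in the kernel of $\Abel_N$.
\end{Prop}

\begin{proof}
Write $F\in B(X)^\times$ as $ue^p$, with $u\in\C(X_0)^\times$ and $p\in B(X)$ nilpotent. The residues of the global form $\omega(p)$ sum to zero. Cut $X_0$ into a polygon along a canonical homology basis $a_j,b_j$ avoiding $S$ and the zeros and poles of $u$, and take $G$ single-valued on the polygon. Integrating around its boundary gives the reciprocity law \cite[Ch.~2, \S2]{GH}
\[
2\pi i\sum_P\res_P\Big(G\frac{du}u\Big)=\sum_j\Big(\int_{a_j}\omega(1)\int_{b_j}\frac{du}u-\int_{b_j}\omega(1)\int_{a_j}\frac{du}u\Big).
\]
The periods of $du/u$ lie in $2\pi i\Z$ and do not depend on $\omega$. Hence $\ab(\dv F)=\per(c)$ for an integral cycle $c$.
\end{proof}

If $p$ is a principal part with all $p_P$ even and nilpotent, let $[e^p]$ be the divisor with local equations $e^{p_P}$. For it, \eqref{eq:ab} reads
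\begin{equation}\label{eq:linear}
\ab([e^p])(\omega)=\langle\omega,p\rangle .
\end{equation}
The next proposition reduces everything to this case. It uses the classical Abel theorem \cite[Ch.~2, \S2]{GH}: if $\sum m_P=0$ and there is $c\in H_1(X_0,\Z)$ with $\sum m_P\int^P\alpha=\int_c\alpha$ for all holomorphic one-forms $\alpha$, then $\sum m_PP$ is the divisor of a rational function on $X_0$.

\begin{Prop}\label{prop:reduce}
If $\Abel_N(\xi)=0$, then $\xi$ differs by a principal divisor from some $[e^p]$ such that $\langle\omega,p\rangle=0$ for all $\omega\in W_N$.
\end{Prop}

\begin{proof}
Fix $s\ne0$ in the socle of $N$. For a holomorphic one-form $\alpha$ on $X_0$, define
\[
\omega_\alpha(h)=s\,h_0\,\alpha .
\]
This map is right $B$-linear because $s\m=0$, and it lies in $W_N$ by Lemma \ref{lem:regular}. It vanishes on nilpotents, so
\[
\ab(\xi)(\omega_\alpha)=-s\sum_Pm_P\int^P\alpha,\qquad \per(c)(\omega_\alpha)=s\int_c\alpha .
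\]
By the classical Abel theorem, $\xi_0$ is the divisor of some $u\in\C(X_0)^\times$. Regard $u$ as an element of $B(X)^\times$. By Proposition \ref{prop:nec} we may replace $\xi$ by $\xi-\dv u$, and so assume $\xi_0=0$. The reduction of each local equation is then a unit of $\O_{0,P}$. Dividing by a lift of that unit to $\O_P^\times$, we obtain $\xi=[e^p]$.

By \eqref{eq:linear}, there is now a cycle $c$ with $\langle\omega,p\rangle=\per(c)(\omega)$ for all $\omega\in W_N$. Taking $\omega=\omega_\alpha$ gives $\int_c\alpha=0$ for all holomorphic $\alpha$. These forms and their conjugates span $H^1(X_0,\C)$, so $c=0$.
\end{proof}

\begin{Thm}[Abel's Theorem]\label{thm:abel}
Let $X$ be a supercurve of dimension $1|q$ over $B$, and let $\xi$ be a Cartier divisor of degree zero.
\begin{enumerate}
\item For every $B$, the divisor $\xi$ is principal if and only if $\Abel_{B^\vee}(\xi)=0$.
\item If $B$ is Gorenstein, $\xi$ is principal if and only if $\Abel_B(\xi)=0$.
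\end{enumerate}
\end{Thm}

\begin{proof}
Since $B\simeq B^\vee$ in case (2), it suffices to prove (1). One direction is Proposition \ref{prop:nec}. For the other, Proposition \ref{prop:reduce} and Theorem \ref{thm:ML} let us assume that $\xi=[e^p]$ with $p$ solvable. Take $h\in B(X)$ with $h-p_P\in\O_P$ for all $P$. As $p$ is even, we may replace $h$ by its even part. As $p$ is nilpotent, $h_0$ has no poles; it is a constant, and we subtract it. Now $h$ is nilpotent, $e^h\in B(X)^\times$, and $e^h/e^{p_P}=e^{h-p_P}\in\O_P^\times$ for all $P$. So $\xi=\dv e^h$.
\end{proof}

\section{Non-Gorenstein bases}

For arbitrary coefficients, and in particular for $N=B$, the same argument shows exactly when Abel's theorem holds on a given supercurve.

\begin{Prop}\label{prop:exact}
The kernel of $\Abel_N$ consists of the principal divisors if and only if every even nilpotent principal part $p$ with $\langle W_N,p\rangle=0$ is solvable.
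\end{Prop}

\begin{proof}
The proof of Theorem \ref{thm:abel} gives sufficiency. Conversely, $\Abel_N([e^p])=0$ for such a $p$, by \eqref{eq:linear}. If $[e^p]=\dv F$, then $F_0$ is a nonzero constant, which we may take to be $1$. Then $\log F\in B(X)$, and $\log F-p_P=\log(Fe^{-p_P})\in\O_P$ for all $P$, both logarithms being finite sums. So $p$ is solvable.
\end{proof}

\begin{Thm}\label{thm:counter}
Suppose that $B$ is not Gorenstein, that $X_0$ has positive genus, and that $q\ge2$. Then there is a supercurve of dimension $1|q$ over $B$, with reduced curve $X_0$, carrying a divisor $\xi$ of degree zero that is not principal and has $\Abel_B(\xi)=0$. If the socle of $B$ contains nonzero elements of both parities, one may also take $q=1$.
\end{Thm}

\begin{proof}
Choose linearly independent homogeneous elements $s,t$ of the socle. They lie in $\m$, since $B\neq\C$. Put $\mu=1$ if $s$ is odd and $\mu=\theta_1$ if $s$ is even. Choose $v\in\{1,\theta_2\}$ so that $t\mu v$ is even. If $s$ is odd and $t$ is even, then $\mu=v=1$ and $\theta_2$ is not needed.

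Let $z$ be a rational local parameter at a point $P$. Define $X$ by gluing the trivial supercurve over $X_0-P$, which serves as the fixed chart, to the trivial supercurve over a small Zariski neighborhood of $P$ by
\[
\theta_1'=\theta_1-s\mu/z .
\]
The other $\theta_i$ and the functions on $X_0$ are left unchanged. Let $p$ be the even nilpotent principal part equal to $t\mu v/z$ at $P$ and zero elsewhere. By Proposition \ref{prop:exact} it suffices to show that $\langle W_B,p\rangle=0$ and that $p$ is not solvable.

The global function $\theta_1v=\theta_1'v+s\mu v/z$ solves the principal part $s\mu v/z$ at $P$. Hence for $\omega\in W_B$ the element $r=\res_P\omega(\mu v/z)$ of $B$ satisfies $rs=0$. So $r$ is not a unit. Thus $r\in\m$, and $\langle\omega,p\rangle=\pm rt=0$.

Since $t\notin sB=\C s$, there is a linear functional $\ell$ on $\Lambda$ with $\ell(s\Lambda)=0$ and $\ell(t\mu v)=1$. The gluing is the identity modulo $s$, so $\ell\otimes1:\K\to\K_0$ maps $\O$ into $\O_0$. It would therefore send a solution of $p$ to a rational function on $X_0$ whose only pole is a simple pole at $P$. No such function exists in positive genus.
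\end{proof}

For $B=\C[t,\beta]/(t^2,t\beta)$ this is the $1|1$ supercurve with gluing $\theta'=\theta-\beta/z$, and the divisor has the single local equation $(z+t)/z$ at $P$.

\begin{Rem}
The step of \cite{RR} that fails is Corollary 6, which deduces an injection $H^1(X,\O)\to\Hom_B(H^0(X,\Ber),B)$ from Serre duality and finite generation. Over a non-Gorenstein ring a finitely generated module need not embed in its double dual. In our examples, $p$ defines a nonzero class in $H^1(X,\O)$ that pairs to zero with all of $H^0(X,\Ber)$. Combined with the duality theorem \cite[Theorem 5]{RR}, this shows that $H^1(X,\O)$ need not be reflexive, which answers the question in the second footnote of \cite{RR}.
\end{Rem}

\end{document}
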